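\documentclass[twocolumn,aps,prl,floatfix]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcoth}{arcoth}

\begin{document}
\title{Energy-optimal robust entangling gates for trapped ions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pulse shaping makes microwave trapped-ion gates tolerant of motional frequency offsets, but a pulse may deposit only a limited energy in the trap. We determine the best tolerance available for a given energy $\En$, the time-integrated squared Rabi frequency. If both ions see a common drive, the lowest worst-case infidelity for static offsets up to $\Delta$ falls only as $(\Delta/\En)^2$. For general single-mode geometric phase gates we solve the trade-off with elliptic functions. The optimal infidelity is asymptotically $\pi^2e^{-2-2\En/\Delta}$, and one microwave conductor with a spin echo on one ion suffices to reach it. A sum rule shows that arbitrary sideband and single-qubit control can save at most a further $10\%$ of the energy in the high-fidelity limit. At the energy, duration and peak power of a demonstrated $^9$Be$^+$ gate, an explicit pulse keeps the offset-induced infidelity below $2\times10^{-5}$ over $\pm500\,$Hz, a band on which every common drive exceeds $2.5\times10^{-3}$.
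\end{abstract}

\maketitle

Magnetic field gradients can entangle trapped ions without laser light~\cite{mintert,ospelkaus}. Such gates now work without ground-state cooling~\cite{hughes,rahimi} and have reached errors below $10^{-4}$~\cite{hughes}. They are sensitive to the frequency of the motional mode, and driving harder is an expensive remedy because the currents heat the trap. Zarantonello \emph{et al.}~\cite{zarantonello} therefore compared gates at equal pulse energy, and showed that a $\sin^2$ envelope tolerates frequency noise much better than a square one. Duwe \emph{et al.}~\cite{duwe} then minimized the energy numerically, requiring the phase space loop to close to first order in the offset. Like Walsh modulation~\cite{hayes}, multi-tone drives~\cite{haddadfarshi,shapira,webb}, frequency modulation~\cite{leung} and adiabatic detuning ramps~\cite{hughes}, these methods suppress residual spin-motion entanglement. The gate phase, however, remains first-order sensitive to the frequency of a single mode whenever both ions receive the same pulse (see Refs.~\cite{blumel,jia}). The first-order response to a common drift can be canceled by balancing several modes~\cite{ruzic} or by concatenating pulses with mirrored detunings~\cite{jia}. Higher orders can be removed with composite sequences~\cite{ivanov} or, as shown by Bl\"umel \emph{et al.}~\cite{blumel}, with different numerically designed pulses on the two ions, at additional power. To our knowledge, the least energy needed for a given fidelity over a given range of mode frequencies has not been determined.

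Here we find this energy for geometric phase gates, construct pulses that approach it, and bound what more general control can gain. We consider two qubits and one mode with an unknown static frequency offset $\eps$. In the Lamb-Dicke and rotating wave approximations, with $\hbar=1$, the Hamiltonian and the pulse energy are
\begin{align}
H(t)&=\eps\,a^\dagger a+C(t)a^\dagger+C^\dagger(t)a+H_{\rm q}(t),\label{eq:H}\\
\En&=\frac12\int_0^\tau\tr\big[C^\dagger(t)C(t)\big]\,dt .\label{eq:En}
\end{align}
The qubit operator $C$ describes the sideband drives. $H_{\rm q}$ is a sum of single-qubit terms, whose energy is not counted. The M{\o}lmer-S{\o}rensen gate~\cite{sorensen} has $C=\Omega(t)e^{-i\delta t}S_y$ with $S_y=(\sigma_1^y+\sigma_2^y)/2$. Then $\En=\int|\Omega|^2dt$, which is proportional to the energy dissipated in the trap~\cite{duwe}. The target is $V=e^{-i\theta S_y^2}$ with $\theta=\pi/2$. We write $I(\eps)$ for one minus the entanglement fidelity when the mode starts in a thermal state of mean occupation $\bar n$.

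By a \emph{geometric gate} we mean $H_{\rm q}=0$ and $C=[\Omega_1(t)\sigma_1^y+\Omega_2(t)\sigma_2^y]/2$, with arbitrary complex $\Omega_j(t)$. This covers amplitude, phase and frequency modulation of each ion. It also covers spin echoes, which reverse the sign of $\Omega_j$. A \emph{common drive} has $\Omega_2=\Omega_1$ throughout, or $\Omega_2=-\Omega_1$ throughout for an out-of-phase mode. Let $I_{\rm geo}$ and $I_{\rm com}$ be the infima of $\max_{|\eps|\le\Delta}I(\eps)$ in these two classes, over pulses of any finite duration and energy at most $\En$. We will show that
\begin{align}
I_{\rm com}&\simeq\left(\frac{\pi^2\Delta}{8\En}\right)^2,\label{eq:com}\\
I_{\rm geo}&\simeq\pi^2\exp\left(-2-\frac{2\En}{\Delta}\right),\label{eq:geo}
\end{align}
where $\simeq$ means that the ratio tends to one as $\En/\Delta\to\infty$ at fixed $\bar n$. We will also show that every control of the form~(\ref{eq:H}), geometric or not, obeys
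\begin{equation}
\int_{-\infty}^{\infty}\ln_+\frac{1}{20(\bar n+1)I(\eps)}\,d\eps\le\sqrt2\,\pi\En ,\label{eq:sum}
\end{equation}
with $\ln_+=\max(\ln,0)$. The coefficient $2$ of $\En/\Delta$ in Eq.~(\ref{eq:geo}) can therefore never be raised beyond $\pi/\sqrt2\approx2.22$.

In a geometric gate, the $\sigma^y$ product states of even parity feel the forces $\pm u_+$ and those of odd parity the forces $\pm u_-$, where $u_\pm=(\Omega_1\pm\Omega_2)/2$. Up to free evolution, a force $u$ displaces the mode by $\alpha=-i\int ue^{i\eps t}dt$ and multiplies the state by $e^{-iA_u}$~\cite{sorensen}, with
\begin{equation*}
A_u={\rm Im}\iint_{t>t'}u^*(t)u(t')e^{-i\eps(t-t')}\,dt'dt .
\end{equation*}
Introduce the spectra $p_\pm(\omega)=|\int u_\pm e^{i\omega t}dt|^2/2\pi$. The autocorrelation of $u_\pm$ is the Fourier transform of $p_\pm$. Hence the gate phase $A=A_{u_+}-A_{u_-}$, the residual excitation $D=|\alpha_+|^2+|\alpha_-|^2$ and the energy are
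\begin{align}
A(\eps)&={\rm P}\!\!\int\frac{p_+(\omega)-p_-(\omega)}{\omega-\eps}\,d\omega,\nonumber\\
D(\eps)&=2\pi\,[p_+(\eps)+p_-(\eps)],\label{eq:spec}\\
\En&=\int[p_+(\omega)+p_-(\omega)]\,d\omega,\nonumber
\end{align}
where P denotes the principal value.

These quantities control the fidelity. Put $\chi=A-\theta$, $\nu=\bar n+\frac12$ and $\zeta={\rm Im}\,\alpha_+^*\alpha_-$, so that $|\zeta|\le D/2$. The thermal average of a displacement by $\alpha$ is $e^{-\nu|\alpha|^2}$. Summing the sixteen overlaps between the four branches gives
\begin{align}
16I={}&2\sum_\pm\big[1-e^{-4\nu|\alpha_\pm|^2}\big]\nonumber\\
&+4\sum_\pm\big[1-e^{-\nu|\alpha_+\mp\alpha_-|^2}\cos(\chi\pm\zeta)\big].\label{eq:fid}
\end{align}
This $I$ is also the infidelity of the Bell state prepared from $|{\uparrow\uparrow}\rangle$, which populates the branches equally. Since $1-e^{-x}\cos y\le x+y^2/2$ for $x\ge0$,
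\begin{equation}
I\le\chi^2/4+\nu D+D^2/16 .\label{eq:up}
\end{equation}
Conversely, suppose $I\le1/16$. The first sum in Eq.~(\ref{eq:fid}) gives $1-e^{-4\nu D}\le8I$, so $\nu D\le3I$ and $|\zeta|\le3/16$. Both cosines must be positive, and the second sum then gives $2I\ge1-\cos\chi\cos\zeta$ with $\cos\chi>0$. Thus
\begin{equation}
\nu D\le3I,\qquad\sin^2(\chi/2)\le I .\label{eq:low}
\end{equation}

A good gate therefore has almost no spectral weight inside the band. We first solve the \emph{ideal problem} in which it has none, and return to finite pulses afterwards. Replace $p_+-p_-$ by a finite signed measure $\rho$ on $|\omega|\ge\Delta$, whose energy is its total variation $\|\rho\|$, and let $A_\rho(\eps)=\int\rho(d\omega)/(\omega-\eps)$. For a relative phase tolerance $0<k<1$, call $\rho$ admissible if
\begin{equation}
|A_\rho(\eps)-\theta|\le k\theta\quad\text{for all }|\eps|<\Delta .\label{eq:adm}
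\end{equation}
For a common drive $\rho$ has one sign. Then $A_\rho$ is monotonic, and the Cauchy-Schwarz inequality gives $|A_\rho'|\ge A_\rho^2/\|\rho\|$. Across the band, $1/A_\rho$ thus changes by at least $2\Delta/\|\rho\|$, while Eq.~(\ref{eq:adm}) allows at most $2k/[\theta(1-k^2)]$. A single tone at $\omega=\Delta/k$ gives equality, so the least energy is
\begin{equation}
\En_{\rm com}=\theta\Delta\,(1/k-k).\label{eq:Ecom}
\end{equation}

With both signs allowed, the least energy is exactly
\begin{equation}
\En_{\rm geo}=\Delta\,(K'-E').\label{eq:Egeo}
\end{equation}
Here $K,E$ are the complete elliptic integrals of modulus $k$, and $K',E'$ those of modulus $\sqrt{1-k^2}$. As $k\to0$, $K'-E'=\ln(4/k)-1+o(1)$~\cite{dlmf}. With $\kappa=2K'/\pi$ and $\lambda=K/\kappa$, the minimum is attained by a comb of tones $\omega_j$ with alternating weights $\rho_j$, $j\in\mathbb Z$:
\begin{equation}
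\omega_j=\Delta\coth[(2j+1)\lambda],\quad
\rho_j=(-1)^j\theta\,\frac{\omega_j^2-\Delta^2}{\kappa\Delta}.\label{eq:comb}
\end{equation}
Its gate phase has equal ripple across the band, in the manner of Zolotarev's functions and of elliptic filters~\cite{akhiezer}.

To prove this, set $\Delta=1$ and define, with Jacobi functions of modulus $k$,
\begin{align}
A_*(z)&=\theta\,[1-k\cd(\kappa\artanh z)]\nonumber\\
&=\theta\,[1-1/\cd(\kappa\arcoth z)],\label{eq:Ag}\\
g(z)&=\sn(\kappa\arcoth z)=1/[k\sn(\kappa\artanh z)].\nonumber
\end{align}
We use the standard facts~\cite{dlmf} that $\sn$ has periods $4K$ and $2iK'=i\pi\kappa$, that $\cd v=\sn(v+K)$ and $\sn(v+iK')=1/(k\sn v)$, and that the zeros of $\sn$ lie at $2lK$ modulo $2iK'$, with slope $(-1)^l$. The functions $\artanh$ and $\arcoth$ are defined modulo $i\pi$ and differ by $i\pi/2$. The two forms of each function in Eq.~(\ref{eq:Ag}) therefore agree, and are single valued and meromorphic for $z\ne\pm1$. Both functions vanish at infinity. Reading off poles and residues from the second forms gives
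\begin{equation}
A_*(z)=\sum_j\frac{\rho_j}{\omega_j-z},\qquad g(z)=\sum_l\frac{\eta_l}{z-\eps_l},\label{eq:pf}
\end{equation}
where $\eps_l=\tanh(2l\lambda)$ and $\eta_l=(-1)^l(1-\eps_l^2)/(k\kappa)$ for $l\in\mathbb Z$. No further term arises at $z=\pm1$. To see this, take the circles ${\rm Re}\artanh z=(m+\frac12)\lambda$, which shrink to these points as $m\to\pm\infty$. On them both functions are bounded by periodicity, and every pole is at least a fixed fraction of the radius away. By dominated convergence the series are $o(1/\text{radius})$ there. The difference between the two sides of each identity thus has removable singularities, and it vanishes by Liouville's theorem.

Equation~(\ref{eq:pf}) shows that $A_*$ is the phase of the comb, which is admissible because $|\cd|\le1$ on the real axis. The function $g$ certifies that it is optimal. We have $|g(\omega)|\le1$ for real $|\omega|>1$, and $\sum_l\eta_l=\kappa$ because $g(z)\sim\kappa/z$ at infinity. Any admissible $\rho$ therefore satisfies
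\begin{align}
\|\rho\|&\ge\int g\,d\rho=\sum_l\eta_lA_\rho(\eps_l)\ge\theta\kappa-k\theta\sum_l|\eta_l|\nonumber\\
&=\theta\kappa\Big[1-\kappa^{-2}\sum_l\sech^2(2l\lambda)\Big].\label{eq:dual}
\end{align}
Sum and integral can be exchanged if the support of $\rho$ avoids $\pm1$. The bound for general $\rho$ follows on scaling its frequencies and weights by a factor that decreases to one. For the comb, the double sum converges absolutely because $|\omega_j-\eps_l|^2\ge4(|\omega_j|-1)(1-|\eps_l|)$. Both inequalities are then equalities, since $g(\omega_j)=(-1)^j$ and $A_*(\eps_l)=\theta[1-(-1)^lk]$.

It remains to evaluate the sum. The functions $\dn^2v$ and $\kappa^{-2}\sum_l\sech^2(v/\kappa-2l\lambda)$ have the same periods $2K$, $2iK'$ and the same principal part $-(v-iK')^{-2}$, so they differ by a constant. Their means over a real period are $E/K$ and $\pi/(2KK')$. At $v=0$, Legendre's relation $EK'+E'K-KK'=\pi/2$ gives
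\begin{equation*}
\kappa^{-2}\sum_l\sech^2(2l\lambda)=1-\frac EK+\frac{\pi}{2KK'}=\frac{E'}{K'} .
\end{equation*}
Since $\theta\kappa=K'$, this proves Eq.~(\ref{eq:Egeo}).

A finite pulse does have some weight inside the band, but it gains little from this. Suppose $I(\eps)\le I_0\le1/16$ for $|\eps|\le\Delta$. By Eq.~(\ref{eq:low}) and continuity, $A$ stays within $2\arcsin\sqrt{I_0}$ of a single value $\theta_0\in\theta+2\pi\mathbb Z$, and $|\theta_0|\ge\theta$. The in-band part of $p_+-p_-$ has $L^2$ norm at most $3I_0\sqrt{2\Delta}/(2\pi\nu)$. The principal value integral in Eq.~(\ref{eq:spec}) multiplies $L^2$ norms by $\pi$. Hence this part contributes at most $3I_0/(2\nu\sqrt\gamma)$ to the average of $A$ over any interval of length $2\gamma\Delta$, where $0<\gamma<1$. Now average the out-of-band part over frequency shifts in $[-\gamma\Delta,\gamma\Delta]$ and multiply it by $\theta/\theta_0$. The resulting measure has total variation at most $\En$, and it has one sign for a common drive. It is admissible with
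\begin{equation}
\Delta\to(1-\gamma)\Delta,\quad k=\frac4\pi\arcsin\sqrt{I_0}+\frac{3I_0}{\pi\nu\sqrt\gamma}.\label{eq:red}
\end{equation}
With these substitutions, Eqs.~(\ref{eq:Ecom}) and~(\ref{eq:Egeo}) are lower bounds on the energy of every finite pulse in the respective class, provided $k<1$. The choice $\gamma=\sqrt{I_0}$ gives $k=(4/\pi)\sqrt{I_0}\,[1+o(1)]$ and $\gamma\ln k\to0$ as $I_0\to0$. This proves the lower bounds in Eqs.~(\ref{eq:com}) and~(\ref{eq:geo}).

To reach these bounds in finite time, take the optimal measure $\rho=\rho_+-\rho_-$ for the wider band $\Delta+2b$, where $\rho_\pm$ are its positive and negative parts. Broaden each tone with the line shape
\begin{equation}
W(x)=c\,\sinc^{2n}(ex/b),\qquad p_\pm=\rho_\pm*W,\label{eq:W}
\end{equation}
where $\sinc y=(\sin y)/y$, $n\ge2$ is an integer and $\int W=1$. The Fourier transforms of $p_\pm$ vanish outside $[-T,T]$, with $T=2en/b$. The Boas-Kac theorem~\cite{boas} states that every nonnegative integrable function with this property is the spectrum of a square-integrable pulse supported in $[0,T]$. Let $u$ be such a pulse for $p_+$. The comb has $p_-(\omega)=p_+(-\omega)$, which is the spectrum of $u^*$. The gate is therefore
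\begin{equation}
\begin{aligned}
\Omega_1=\Omega_2&=u(t),&0&\le t\le T,\\
\Omega_1=-\Omega_2&=u^*(t-T),&T&\le t\le2T,
\end{aligned}\label{eq:seq}
\end{equation}
and has energy $\En=\|\rho\|$. One conductor drives both ions, and the second half is enclosed by two $\pi$ pulses on one ion. Such addressing is available with microwave near-fields~\cite{warring,pulido}. For the single tone of Eq.~(\ref{eq:Ecom}), the second half is omitted.

The broadening causes exponentially small errors. From $\sinc y\ge1-y^2/6$ on $|y|\le n^{-1/2}$ we get $c\le e\sqrt n/b$. For $|x|\ge b$ we have $|\sinc(ex/b)|\le b/(e|x|)$. On this region the mass $\mu$ of $W$, $b\sup W$ and $b^2\sup|W'|$ are thus all $O(e^{-n})$, with absolute constants. The phase is
\begin{equation*}
A(\eps)=\int\rho(d\omega)\;{\rm P}\!\!\int\frac{W(x)\,dx}{\omega+x-\eps}.
\end{equation*}
For $|\eps|\le\Delta$, the range $|x|\le b$ contributes $\int_{-b}^bW(x)A_\rho(\eps-x)dx$, which lies within $(k+\mu)\theta$ of $\theta$. The pole has $|x|\ge2b$. The points within $b$ of it contribute at most $2b\En\sup|W'|$, and the remaining points at most $\En\mu/b$. Hence
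\begin{equation}
|\chi|\le k\theta+O\big[(1+\En/b)e^{-n}\big],\quad D=O(\En e^{-n}/b).\label{eq:err}
\end{equation}
Choose $n=\lceil4\ln(1/k)\rceil$ and $b=\Delta/\ln^2k$. Equation~(\ref{eq:up}) then gives $I\le(\pi k/4)^2[1+o(1)]$ as $k\to0$. The energy is $\Delta[\ln(4/k)-1+o(1)]$ for the comb and $(\theta\Delta/k)[1+o(1)]$ for the single tone. This completes the proof of Eqs.~(\ref{eq:com}) and~(\ref{eq:geo}).

The gate~(\ref{eq:seq}) lasts $O[\Delta^{-1}\ln^3(1/k)]$. Keeping $b/\Delta$ fixed shortens it to $O[\Delta^{-1}\ln(1/k)]$, at an energy larger by the factor $1+2b/\Delta$. Since $p_+$ has a finite second moment, $u$ is continuous and starts and ends at zero, with $\sup|u|^2\le\|u\|_2\|\dot u\|_2=O(\En^2)$. A fixed limit on the Rabi frequency can be met by repeating each half $R=O(\ln^2k)$ times with the amplitude divided by $\sqrt R$. This preserves $\En$, multiplies $D$ by at most $R$ and shifts $A$ by at most $RD/2$. At fixed $\Delta$, Eq.~(\ref{eq:geo}) thus holds under any peak power limit.

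We now turn to the sum rule~(\ref{eq:sum}), which also covers composite sequences, dynamical decoupling and unbalanced sidebands. It is analogous to Bode's integral~\cite{bode} and to the energy formulas for selective magnetic resonance pulses~\cite{epstein}. The plan is to build an analytic function of the offset that is bounded by one, equals one far from resonance, and is small wherever the gate works. Let $L(t)$ be the propagator of $H_{\rm q}$ and put $G=L^\dagger CL$. Let $M(\eps)$ be the $4\times4$ vacuum-to-vacuum block of the full propagator in the frame of $L$. Its Dyson series, continued to complex offsets $z$, is $M=1+M_1+M_2+\dots$, where
\begin{equation*}
M_1=-\iint_{t>t'}G^\dagger(t)G(t')e^{-iz(t-t')}\,dt'dt .
\end{equation*}
By Wick's theorem $M_n$ is a sum over the pairings of $2n$ ordered times, with one such exponential per pair. Writing $\|\cdot\|_2$ now for the Hilbert-Schmidt norm, we get $\|M_n\|\le J^n/n!$ and $|\tr M_1|\le J$, with
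\begin{equation*}
J=\iint_{t>t'}\|G(t)\|_2\|G(t')\|_2\,e^{(t-t'){\rm Im}\,z}\,dt'dt .
\end{equation*}
Thus $M$ is entire and is bounded for ${\rm Im}\,z\le0$. It is a contraction on the real axis, and hence in the whole lower half plane by the Phragm\'en-Lindel\"of principle. At $z=-iy$, Young's convolution inequality gives $J\le2\En/y$.

Put $U=V^\dagger L(\tau)$ and $N(z)=UM(z)$, and fix the global phase so that $r=\tr U/4\ge0$. Because $L(\tau)$ is not entangling, $r\le1/\sqrt2$. Indeed, up to phases $V=(1-i\sigma_1^y\sigma_2^y)/\sqrt2$ and $L(\tau)=L_1\otimes L_2$ with $L_j\in{\rm SU}(2)$. The real numbers $\beta_j=\tr L_j/2$ and $\beta_j'=\tr(\sigma^yL_j)/2i$ obey $\beta_j^2+\beta_j'^2\le1$, so $2r^2=(\beta_1\beta_2)^2+(\beta_1'\beta_2')^2\le1$. For a mode starting in its ground state, $N(\eps)$ is one Kraus operator of the error channel. The infidelity of a two-qubit channel is one quarter of the summed squared Hilbert-Schmidt norms of the traceless parts of its Kraus operators. The ground state has thermal weight $1/(\bar n+1)$, so for real offsets
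\begin{equation}
\|N-w\|_2^2\le4(\bar n+1)I,\qquad w=\tr N/4 .\label{eq:kraus}
\end{equation}

Define $q\in[0,\sqrt2-1]$ by $r=2q/(1+q^2)$, and put $s=(1-q^2)/(1+q^2)\ge1/\sqrt2$. The map $f(X)=(X-q)(1-qX)^{-1}$ sends contractions to contractions, because $\|(1-qX)v\|^2-\|(X-q)v\|^2=(1-q^2)(\|v\|^2-\|Xv\|^2)$. It satisfies
\begin{equation}
\frac{f(X)-f(Y)}{1-q^2}=(1-qX)^{-1}(X-Y)(1-qY)^{-1}.\label{eq:mob}
\end{equation}
By the choice of $q$, the matrix $B=U^\dagger(1-qU)^2$ is traceless. Its trace norm is $\|B\|_1=4(1+q^2-2qr)=4(1-q^2)s$, which also equals $\tr[Bf(U)]$. The function we need is
\begin{equation}
\varphi(z)=\tr[Bf(N(z))]\,/\,\|B\|_1 .
\end{equation}
It is analytic with $|\varphi|\le1$ for ${\rm Im}\,z\le0$. Equation~(\ref{eq:mob}) with $X=N$ and $Y=U$ gives $\varphi(-iy)=1+\tr M_1/(4s)+O(y^{-2})$, so
\begin{equation}
|\varphi(-iy)|\ge1-\En/(\sqrt2\,y)-O(y^{-2}).\label{eq:inf}
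\end{equation}
On the real axis we take $Y=w$ instead. Using $\tr B=0$, $\|B\|_2^2\le(1+q)^2\|B\|_1$ and Eq.~(\ref{eq:kraus}), we find
\begin{equation}
\frac{|\varphi(\eps)|^2}{\bar n+1}\le\frac{(1+q)^2(1+q^2)}{(1-q)^4}\,I(\eps)\le20\,I(\eps).\label{eq:small}
\end{equation}
For a bounded analytic function, $\ln|\varphi|$ is at most the Poisson integral of its boundary values~\cite{garnett}. That is,
\begin{equation*}
\int\frac{y^2}{\eps^2+y^2}\ln\frac1{|\varphi(\eps)|}\,d\eps\le\pi y\ln\frac1{|\varphi(-iy)|}.
\end{equation*}
As $y\to\infty$, monotone convergence and Eq.~(\ref{eq:inf}) give $\int\ln|\varphi|^{-2}d\eps\le\sqrt2\pi\En$. Together with Eq.~(\ref{eq:small}) and $|\varphi|\le1$, this proves Eq.~(\ref{eq:sum}). The proof also applies to several modes with a common offset, as in Refs.~\cite{ruzic,jia}, if $J$ and $\En$ are summed and the factors $\bar n+1$ are multiplied over the modes.

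By Jensen's inequality, the sum rule limits even the mean infidelity on the band:
\begin{equation}
\frac1{2\Delta}\int_{-\Delta}^{\Delta}I\,d\eps\ge\frac{e^{-\pi\En/(\sqrt2\Delta)}}{20(\bar n+1)}.\label{eq:mean}
\end{equation}
As the infidelity tends to zero, any control thus needs at least $2\sqrt2/\pi>0.9$ times the energy of the gate~(\ref{eq:seq}). The results extend to a Gaussian distribution of static offsets with standard deviation $\sigma$. Take $\Delta=(\En\sigma^2)^{1/3}$. The probability outside the band is at most $e^{-\Delta^2/2\sigma^2}$, and the density inside is at least $e^{-\Delta^2/2\sigma^2}/(\sqrt{2\pi}\sigma)$. Equations~(\ref{eq:geo}) and~(\ref{eq:mean}) then show that the optimal mean infidelity is $\exp[-\Theta((\En/\sigma)^{2/3})]$.

\begin{table}[tb]
\caption{Energy $\En/\Delta$ for a worst-case infidelity $I_0$. The first three rows evaluate the ideal problem at $k=(4/\pi)\arcsin\sqrt{I_0}$. The last row is the lower bound for arbitrary control at $\bar n=0$.}
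\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
$I_0$&$10^{-4}$&$10^{-6}$&$10^{-8}$\\ \hline
Best common drive, Eq.~(\ref{eq:Ecom})&123&1234&12337\\
One mirrored pair of tones&9.78&31.1&98.4\\
Optimal comb, Eq.~(\ref{eq:Egeo})&4.75&7.05&9.36\\
Lower bound, Eq.~(\ref{eq:mean})&2.80&4.87&6.94
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} compares the energies. It includes one pair of tones at $\pm\delta$ with opposite weights, the single-mode counterpart of the mirrored pulses of Jia \emph{et al.}~\cite{jia}. Its phase is $\En\delta/(\delta^2-\eps^2)$, so it needs $\En=\theta\Delta(1-k)\sqrt{(1+k)/2k}$. Stabilizing the phase to higher orders with ion-specific pulses~\cite{blumel} on a single mode gives geometric gates, which are subject to Eqs.~(\ref{eq:geo}) and~(\ref{eq:Egeo}). The $^9$Be$^+$ gate of Ref.~\cite{zarantonello} has peak Rabi frequency $\Omega/2\pi=1.18\,$kHz, duration $\tau=2938\,\mu$s and $\bar n=0.4$. Its energy is $\En=3\Omega^2\tau/8=2\pi\times9.64\,$kHz. At this energy and $I_0=10^{-4}$, the comb widens the tolerated band of the ideal problem from $\pm78\,$Hz to $\pm2.0\,$kHz.

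The full comb calls for longer pulses, but two tones already give a large gain within the duration of that experiment. In Eq.~(\ref{eq:seq}), take $u=\Omega\sin^2(\pi t/T)e^{-i\delta t}$ with $\Omega T=2\pi\sqrt3$ and $\delta T=2\pi\times9.07$. At the same $\Omega$ the drive lasts $2T=2936\,\mu$s and uses no more energy. Let $\xi=\eps T/2\pi$, $x_\pm=9.07\mp\xi$ and $h_\pm=1/(x_\pm^3-x_\pm)$. Direct integration gives
\begin{align}
A&=\theta\sum_\pm\Big(\frac{9}{2x_\pm}+\frac{3h_\pm}{2}\Big)-\frac34\sum_\pm h_\pm^2\sin2\pi x_\pm,\nonumber\\
D&=3\sum_\pm h_\pm^2\sin^2\pi x_\pm .
\end{align}
Offsets up to $500\,$Hz have $|\xi|<0.74$. The first sum in $A$ and $\sum_\pm h_\pm^2$ are even and convex in $\xi$, so their extremes occur at $\xi=0$ and $0.74$. The former lies between $0.99635$ and $1.00318$, and the latter is below $4.23\times10^{-6}$. Thus $|\chi|<5.8\times10^{-3}$ and $D<1.27\times10^{-5}$, and Eq.~(\ref{eq:up}) gives $I<2\times10^{-5}$ on the whole band. For comparison, take $I_0=2.5\times10^{-3}$ and $\gamma=0.1$ in Eq.~(\ref{eq:red}). Then $k<0.0721$, and Eq.~(\ref{eq:Ecom}) requires $\En>2\pi\times9.75\,$kHz, more than is available. Every common drive of the available energy, whatever its shape and duration, therefore has a worst-case infidelity at least $125$ times larger. This includes the pulse families of Refs.~\cite{zarantonello,duwe,hughes}.

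These figures are evaluations of closed formulas for the model~(\ref{eq:H}), and they describe only the error from a static offset. Heating, frequency changes during the gate, spectator modes and AC Zeeman shifts would add to it, and the duration, energy and errors of the two $\pi$ pulses are not included. The sum rule does not cover auxiliary levels, measurement with feedback, parametric driving of the mode, or electric forces whose energy is not counted in $\En$. Its $10\%$ margin is asymptotic, and Table~\ref{tab} shows a wider gap at practical infidelities.

In summary, shaping a common drive can reduce the error from mode frequency offsets only quadratically in the pulse energy. With an echo on one ion the reduction becomes exponential, and we have found the optimal rate and prefactor for geometric gates. Whether noncommuting controls can raise the rate from $2$ towards the limit $\pi/\sqrt2$ remains open. It would also be useful to find the optimum at a prescribed duration. By Eq.~(\ref{eq:spec}) and the Boas-Kac theorem, this is a linear program for $p_\pm$ once tolerances on $A$ and $D$ are given.

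\end{document}
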